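\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Conditional simulation of max-stable processes\\ in quasi-polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conditional distribution of a max-stable process given $k$ observations is a mixture over all partitions of the $k$ sites, and the likelihood is a sum over the same set. We prove that the usual Gibbs sampler on partitions, with the sites introduced one at a time, reaches the mixing distribution in total variation after $\exp\{(\log k)^{O(1)}\}$ steps, for data drawn from the model. The full likelihood can be computed to small relative error at a similar cost. We assume that the exponent measure has regular densities and that each spectral function is concentrated on a polylogarithmic number of sites. No stationarity, geometry or smallness condition on the interactions is needed. The result covers Brown--Resnick fields with any fractional variogram at separated sites in any dimension, and sparse models on arbitrary hypergraphs. For max-infinitely divisible laws satisfying the same two assumptions, we show that conditional simulation is at least as hard as solving sparse linear equations with noise.
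\end{abstract}

\section{Introduction}
\subsection{Motivations}

Max-stable random fields are the standard models for spatial maxima. Once such a field has been observed at $k$ sites, one wants to predict it elsewhere. For a Gaussian field this requires a linear system of size $k$. The corresponding question in extreme value theory has proved much harder.

Davis and Resnick \cite{DR93} studied predictors obtained by projection. Wang and Stoev \cite{WS11} found the conditional distribution of max-linear models, with an efficient sampler. Dombry and Eyi-Minko \cite{DEM13} then determined the conditional distribution of general max-infinitely divisible (max-i.d.) processes. Their formula is a mixture over {\it hitting scenarios}, the partitions that record which observations come from the same extremal function. There are $k^{(1-o(1))k}$ partitions, so the formula cannot be evaluated as it stands. The same sum appears in the likelihood, which explains the wide use of composite likelihoods \cite{PRS10,CHG16}.

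Oesting and Schlather \cite{OS14} gave a conditional sampler for mixed moving maxima, mainly on the line. For models with densities, Dombry, Eyi-Minko and Ribatet \cite{DEMR13} proposed a Gibbs sampler on partitions. It is now also the basis of Bayesian inference \cite{T16,DEO17} and of stochastic EM algorithms \cite{HDRG19}. This chain is ergodic, but ergodicity does not say whether it is any faster than enumeration. We know of no published subexponential bound on its cost for Brown--Resnick fields, or for a general class of models.

We give such a bound here. Suppose that each spectral function puts almost all its mass on $m$ sites, and that the log-densities of the exponent measure have curvature at least $-L^2$. Theorem~\ref{theo:main} shows that, under precise versions of these two assumptions, the sampler needs
\[
\exp\{C m^3L^3\times(\mbox{a logarithmic factor})^5\}
\]
steps. Theorem~\ref{theo:lik} gives the same bound for the full likelihood. For a Brown--Resnick field on $\bbR^d$ with variogram of index $\alpha$, the cost of precision $\varepsilon$ is $\exp\{C(\log (k/\varepsilon))^{5+3d/\alpha}\}$, whatever the range parameter. Theorem~\ref{theo:hard} shows that max-stability matters: a similar result for max-i.d.\ laws would solve a problem that is used as a cryptographic assumption.

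The proof does not use a spectral gap, and the statement cannot be expected to hold for all data (Remark~\ref{rem:worst}). We view a slowly varying function of the chain as an additional observation, and we use the homogeneity of the exponent measure to show that this observation is of no help in predicting a new site. The key step is an entropy identity of de Bruijn type \cite{S59}. It is attached to a local version of the max-stable Ornstein--Uhlenbeck dynamics studied by Costac\`eque-Cecchi and Decreusefond \cite{CD25}, and it plays a role similar to the area theorem of coding theory \cite{MMU08}. We combine it with Widman's hole-filling iteration \cite{W71}. Introducing observations one at a time is a classical device \cite{C02}. Huang, Mohanty, Rajaraman and Wu \cite{HMRW24} have shown, for other models, that annealing can succeed when mixing from the worst initial state fails.

Section 2 describes the sampler and states the main results. Section 3 deals with max-i.d.\ laws and Section 4 with examples. All proofs are in Section 5, except for a few standard facts gathered in an appendix.

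\subsection{Preliminaries on max-stable vectors}

Let $K=\{1,\ldots,k\}$ and let $X=(X_i)_{i\in K}$ be max-stable with standard Gumbel margins. Inequalities and maxima between vectors are taken componentwise. By de Haan's representation \cite{dH84}, $X=\max(\Phi)$, where $\Phi$ is a Poisson process on $E=[-\infty,\infty)^K\setminus\{-\infty\}$ with intensity
\[
\mu(A)=\int_\bbR \bbP(r+\log Y\in A)\,e^{-r}dr .
\]
The {\it spectral vector} $Y$ is nonnegative and $\bbE Y_i=1$. We set $V(y)=\mu(f\not<y)$. Under $\mu$ restricted to $\{f_i>-\infty\}$, the pair $(f_i,f-f_i)$ has distribution $e^{-x}dx\otimes\bbP_i$, where
\[
\bbP_i(A)=\bbE\big[Y_i1_{\{\log Y-\log Y_i\in A\}}\big].
\]
Almost surely a single atom $\phi_i$ of $\Phi$ attains the maximum at site $i$, and $\phi_i-X_i$ has law $\bbP_i$. The hitting scenario $\Theta$ is the partition of $K$ in which $i$ and $j$ share a block when $\phi_i=\phi_j$.

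For $\emptyset\neq S\subset K$, the {\it face} $E_S\simeq\bbR^S$ consists of the $f\in E$ that are finite exactly on $S$. Suppose that $\mu$ has a density $\lambda_S$ on each face. The weight of a block $B\neq\emptyset$ is
\begin{equation}\label{eq:w}
w_B(y)=\sum_{S\supset B}\int_{\{u<y_{S\setminus B}\}}\lambda_S(y_B,u)\,du,\qquad y\in\bbR^K.
\end{equation}
Dividing the measure integrated in \eqref{eq:w} by $w_B(y)$ gives a probability measure $\mu_{y,B}$ on $\{f\in E:\ f_B=y_B,\ f_{B^c}<y_{B^c}\}$.

\begin{theorem}[Dombry and Eyi-Minko \cite{DEM13}]\label{theo:DEM}
The pair $(X,\Theta)$ has density
\[
p(y,\tau)=e^{-V(y)}\prod_{B\in\tau}w_B(y).
\]
Given $(X,\Theta)=(y,\tau)$, the extremal functions of the blocks $B\in\tau$ are independent with laws $\mu_{y,B}$. The other atoms form an independent Poisson process with intensity $1_{\{f<y\}}\mu(df)$.
\end{theorem}

The likelihood is $p(y)=\sum_\tau p(y,\tau)$, and the conditional law of $\Theta$ is $\pi_y(\tau)=p(y,\tau)/p(y)$. We write $\|\nu-\nu'\|=\sup_A|\nu(A)-\nu'(A)|$ for the total variation distance and $\KL$ for relative entropy.

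\section{Convergence of the Gibbs sampler}
\subsection{The sampler}

Let $P_{y,i}$ be the Markov kernel that keeps the restriction of $\tau$ to $K\setminus\{i\}$ and redraws the position of $i$ from its conditional law under $\pi_y$. The random scan sampler of \cite{DEMR13} has kernel $P_y=k^{-1}\sum_iP_{y,i}$. One step requires $O(k)$ of the weights \eqref{eq:w}, and we measure cost by the number of weights evaluated.

\begin{definition}
The {\it sequential Gibbs sampler} with parameter $T$ starts from the partition $\{\{1\}\}$. For $j=2,\ldots,k$, it adds the block $\{j\}$ and then makes $T$ steps of the Gibbs sampler of the vector $(X_1,\ldots,X_j)$ with data $(y_1,\ldots,y_j)$. The law of the final partition is denoted by $\tilde\pi_y$.
\end{definition}

The order of the sites is arbitrary, but it must not depend on the data.

\subsection{Assumptions}

Let $L\geq1$. We call a function $g\geq0$ on a Euclidean space {\it $L$-regular} if $g\equiv0$, or if $\log g(x)+L^2|x|^2/2$ is finite and convex. For smooth positive $g$ this means $\nabla^2\log g\geq-L^2\,\mathrm{Id}$. Our assumptions are the following.
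\begin{itemize}
\item[({\bf R})] On each face, $\mu$ has an $L$-regular density $\lambda_S$.
\item[({\bf C})] There is a family $\cU$ of at most $N$ subsets of $K$, each of size at most $m$, such that
\[
\bbE\Big[\min_{U\in\cU}\sum_{i\notin U}Y_i\Big]\leq\delta .
\]
\end{itemize}
Nothing is required of the way in which the sets of $\cU$ overlap. Both assumptions pass to subvectors with the same parameters. Under ({\bf R}), the support of $\pi_y$ does not depend on $y$ and is stable under turning sites into singletons (Lemma~\ref{lem:reg}). The sampler is therefore well defined. From now on we consider only partitions in this support.

\subsection{Main results}

The central estimate concerns one stage of the sampler. Let $\nu_y$ be the law of the partition obtained by drawing the hitting scenario of $(X_1,\ldots,X_{k-1})$ given $(y_1,\ldots,y_{k-1})$ and adding the block $\{k\}$.

\begin{proposition}\label{prop:step}
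There are universal constants $C_0,c_0>0$ with the following property. Assume {\rm({\bf R})} and {\rm({\bf C})}. If
\[
h\geq C_0\log(2kNL),\qquad \delta\leq e^{-3h},\qquad T\geq\exp(C_0m^3L^3h^5),
\]
then $\bbE\|\nu_XP_X^T-\pi_X\|\leq e^{-c_0h}$.
\end{proposition}

\begin{theorem}\label{theo:main}
There is a universal constant $C$ with the following property. Assume {\rm({\bf R})} and {\rm({\bf C})}, let $0<\varepsilon<1/2$ and put $h_0=\log(2kNL/\varepsilon)$. If
\begin{equation}\label{eq:hyp}
\delta\leq e^{-Ch_0}\qquad\mbox{and}\qquad T\geq\exp(Cm^3L^3h_0^5),
\end{equation}
then $\bbE\|\tilde\pi_X-\pi_X\|\leq\varepsilon$.
\end{theorem}

Suppose that $X$ consists of the values at $k$ sites of a sample continuous max-stable field. Given the hitting scenario, the procedure of \cite{DEM13} produces a conditional realization from at most $k$ independent extremal functions and one Poisson process, with no further sum over partitions. Applied to the output of the sampler, it yields the conditional law of the {\it whole field} with mean total variation error at most $\varepsilon$.

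\begin{theorem}\label{theo:lik}
Assume {\rm({\bf R})}, {\rm({\bf C})} and \eqref{eq:hyp}, with a sufficiently large universal constant $C$. From at most $(2kL/\varepsilon)^C$ independent runs of the sequential Gibbs sampler, and $O(k^3)$ further weights per run, one obtains a number $\hat p$ such that
\[
\bbP\big(|\hat p/p(X)-1|\leq\varepsilon\big)\geq1-\varepsilon .
\]
\end{theorem}

\begin{remark}\label{rem:worst}
The average over the data is needed. Take a model whose faces are the triples of a given hypergraph. By homogeneity, $\pi_{(t,\ldots,t)}(\tau)$ is proportional to $e^{-t|\tau|}\prod_{B\in\tau}w_B(0)$. For large $t$ it concentrates on the partitions with fewest blocks, and finding these includes the NP-hard problem of exact cover by triples.
\end{remark}

\begin{remark}
The bounds are quasi-polynomial and are not meant as practical run lengths. We do not know whether a polynomial number of steps suffices. The theorems are of no use when single spectral functions cover a fixed proportion of the sites, as happens for dense observations in a bounded domain.
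\end{remark}

\section{The max-infinitely divisible case}

Theorem~\ref{theo:DEM} and the sampler make sense for any exponent measure with $\mu(f_i>x)=e^{-x}$, homogeneous or not. So does ({\bf R}), and so does ({\bf C}) with $\delta=0$, which says that each atom equals $-\infty$ outside some $U\in\cU$.

Fix an integer $c\geq1$. Let $A$ be a $cn\times n$ matrix over $\mathbb F_2$ with three ones in each row and at most $\log n$ ones in each column. In the {\it noisy 3-XOR problem} one is given $A$ and $b=Ax+e$, where $x$ is uniform and $e$ has independent Bernoulli$(0.01)$ entries. One must find $x'$ satisfying $90\%$ of the equations $Ax'=b$.

\begin{theorem}\label{theo:hard}
For large $n$, to each such $A$ corresponds an explicit max-i.d.\ vector $X$ with standard Gumbel margins, of dimension $k\leq n(\log n)^{O(1)}$, and a set $O\subset K$, such that:
\begin{enumerate}
\item {\rm({\bf R})} and {\rm({\bf C})} hold with $\delta=0$, $N\leq k$ and $m,L\leq(\log n)^{O(1)}$.
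\item If an algorithm samples $X_{O^c}$ given $X_O$ with mean total variation error at most $1/4$, then one call to it and polynomially many other operations solve the noisy 3-XOR problem with probability at least $3/4-o(1)$.
\end{enumerate}
\end{theorem}

For random $A$ and large $c$, a solution distinguishes $b$ from a uniform vector. This task has been conjectured to be hard since the work of Alekhnovich \cite{A03}, see also \cite{BSV18}, and we know of no quasi-polynomial algorithm for it. By contrast, a max-stable vector with the parameters of Theorem~\ref{theo:hard} needs only $\exp\{(\log n)^{O(1)}\}$ Gibbs steps.

\section{Examples}

Assumption ({\bf C}) can be checked on the tail correlations $\chi_{ij}=\bbE\min(Y_i,Y_j)$. Choose a set $U_j\ni j$ for each site. Using the set attached to the largest coordinate of $Y$, we see that $\cU=\{U_j\}_{j\in K}$ satisfies ({\bf C}) with
\begin{equation}\label{eq:chi}
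N=k,\qquad m=\max_j|U_j|,\qquad \delta=\sum_j\sum_{i\notin U_j}\chi_{ij}.
\end{equation}

\subsection{Brown--Resnick fields}

Let $W$ be a centered Gaussian field on $\bbR^d$ with $\Var(W(s)-W(t))=(|s-t|/\varrho)^\alpha$, where $\varrho>0$ and $0<\alpha<2$. The Brown--Resnick field \cite{KSH09} at sites $t_1,\ldots,t_k$ has spectral vector $Y_i=\exp\{W(t_i)-\Var\, W(t_i)/2\}$.

\begin{proposition}\label{prop:BR}
Suppose that $|t_i-t_j|\geq1$ for $i\neq j$. The conclusions of Theorems~\ref{theo:main} and~\ref{theo:lik} hold as soon as
\[
T\geq\exp\{C(\log(k/\varepsilon))^{5+3d/\alpha}\},
\]
where $C$ depends only on $d$, $\alpha$ and $\varrho$.
\end{proposition}

Since $\varrho$ is arbitrary, neighboring observations may be as strongly dependent as one wishes.

\subsection{Sparse models}

A common notion of sparsity for extremes is that only small groups of variables can be large together \cite{EI21}. If $\mu$ charges only faces with $|S|\leq m$, then ({\bf C}) holds with $\delta=0$ and $N=k^m$. For fixed $m$ and $L$, our theorems apply with
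\[
T=\exp\{O(\log^5(k/\varepsilon))\},
\]
for every hypergraph of faces, whatever its degrees. An example is the asymmetric logistic model \cite{T90} with dependence parameters $\alpha_S\in[\alpha_0,1)$. There $\lambda_S(f)$ is proportional to
\[
e^{-\sum_{i\in S}f_i/\alpha_S}\Big(\sum_{i\in S}\theta_{iS}\,e^{-f_i/\alpha_S}\Big)^{\alpha_S-|S|}
\]
for some constants $\theta_{iS}>0$. The Hessian of $\log\sum_ie^{x_i}$ is at most the identity, so ({\bf R}) holds with $L=\sqrt m/\alpha_0$.

\subsection{Models with a nugget}

Start from any spectral vector, and multiply its coordinates by independent variables $\exp(\sigma G_i-\sigma^2/2)$, where the $G_i$ are standard normal and $0<\sigma\leq1$. Assumption ({\bf C}) is preserved. On each face, $\mu$ becomes a mixture of Gaussian densities with covariance $\sigma^2\mathrm{Id}$, so ({\bf R}) holds with $L=1/\sigma$. Consider in particular any max-stable field on $\bbR^d$ whose tail correlation has stretched exponential decay. By \eqref{eq:chi}, once such a nugget is added, the cost at separated sites is quasi-polynomial.

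\section{Proofs}
\subsection{Proof of Proposition~\ref{prop:step}}

We may assume $1\leq m\leq k$. The letters $C,c$ denote universal positive constants, and $C_0$ is taken large enough. A quantity is {\it negligible}, written $\negl$, if its absolute value is at most $(2kNL)^Ce^{-ch}$. Fixed positive powers of negligible quantities are negligible, as are their products with polynomials in $k,N,L,h$. It suffices to prove that $\bbE\|\nu_XP_X^T-\pi_X\|$ is negligible. We set
\[
I=[-\log h,h],\quad I'=[-\log h,h+1],\quad x_0=-\log h-1,\quad \kappa=e^{-h},\quad\Lambda=70Lh .
\]
For $D\subset K$, the partition $\tau^D$ is obtained from $\tau$ by turning each site of $D$ into a singleton.

The proof runs as follows. Lemmas~\ref{lem:typ} and~\ref{lem:mod} bound the price of changing a few sites. Lemma~\ref{lem:rob} deduces that a slowly varying function of the chain ignores such changes. Lemmas~\ref{lem:id} and~\ref{lem:hole} show that it then carries almost no local information.

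\subsubsection*{Typical configurations}

Write $\lambda$ for $\lambda_S$ on $E_S$. We have $\lambda(f+r)=e^{-r}\lambda(f)$ for $r\in\bbR$. By ({\bf R}) there is a measurable version $s$ of $\nabla\log\lambda$, invariant under $f\mapsto f+r$, with $s_i=0$ on $E_S$ for $i\notin S$, such that
\begin{equation}\label{eq:sub}
\lambda(f+z)\geq\lambda(f)\exp\{\langle s(f),z\rangle-L^2|z|^2/2\},\qquad z\in\bbR^K.
\end{equation}
The {\it type} $U(f)$ is the first set of $\cU$, in some fixed order, that minimizes $\sum_{i\notin U}e^{f_i}$. It is also invariant under $f\mapsto f+r$, and ({\bf C}) reads $\sum_j\bbP_j(j\notin U(f))\leq\delta$. With $\max\emptyset=0$, define
\begin{gather*}
\xi=\sup_{f\in\Phi}\max_{j\notin U(f)}e^{f_j-X_j},\qquad \sigma_i=\sum_{B\in\Theta}\partial_i\log w_B(X),\\
a_{iB}(y)=\int(L+|s_i(f)|)1_{\{f_i>x_0\}}\,\mu_{y,B}(df).
\end{gather*}
On $\{\xi<1\}$, each block of $\Theta$ is contained in the type of its extremal function. We call $(y,\tau)$ {\it typical} if $y\in I^K$, all blocks of $\tau$ have size at most $m$, and $\sum_{B\in\tau}a_{iB}(y)\leq\Lambda$ for every $i$.

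\begin{lemma}\label{lem:typ}
\begin{enumerate}
\item[{\rm(i)}] We have $\bbE_ie^{|s_j|/L}\leq9$, $\ \bbE\xi^2\leq2\delta$ and $\bbE\sigma_i^2\leq(5kL)^2$.
\item[{\rm(ii)}] Let $w_B\not\equiv0$. For almost every $y$, $\sum_i\partial_i\log w_B(y)=-1$ and $\partial_i\log w_B(y)\geq0$ for $i\notin B$. For almost every $y\in I^K$, $|\partial_i\log w_B(y)|\leq a_{iB}(y)$ for all $i$.
\item[{\rm(iii)}] The probability that $(X,\Theta)$ is not typical is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating \eqref{eq:sub} with $z=te_j$ over $\{f_i>0\}$ gives $\bbE_ie^{ts_j}\leq e^{|t|+L^2t^2/2}$. Taking $t=\pm1/L$ proves the first bound. The types of the atoms are independent of their values at site $j$, and
\[
\bbE\sum_{f\in\Phi}e^{2(f_j-X_j)}=1+\bbE e^{-X_j}=2 .
\]
Hence $\bbE\xi^2\leq2\sum_j\bbP_j(j\notin U(f))\leq2\delta$.

By \eqref{eq:w}, $w_B(y+z)/w_B(y)$ is the mean of $\lambda(f+z)/\lambda(f)$ under $\mu_{y,B}$. The first bound shows that $s$ is $\mu_{y,B}$-integrable for almost every $y$. By \eqref{eq:sub} and Jensen's inequality, its mean is a subgradient, so
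\begin{equation}\label{eq:score}
\nabla\log w_B(y)=\int s\,d\mu_{y,B}\qquad\mbox{for almost every }y.
\end{equation}
Thus $|\sigma_i|\leq\bbE[\sum_j|s_i(\phi_j)|\mid X,\Theta]$, which completes (i).

The first two claims of (ii) follow from $w_B(y+r)=e^{-r}w_B(y)$ and from $\partial_iw_B=w_{B\cup\{i\}}$ for $i\notin B$. The last one follows from \eqref{eq:score} if $i\in B$. If $i\notin B$, write the value of $\lambda$ at $f_i=y_i$ as
\[
\int_{y_i-1}^{y_i}\partial_i\big[(f_i-y_i+1)\lambda\big]\,df_i\leq\int_{y_i-1}^{y_i}(1+|s_i|)\lambda\,df_i .
\]
Integrating over the other coordinates gives $w_{B\cup\{i\}}\leq a_{iB}w_B$.

For (iii), we have $\bbP(X_i\notin I)\leq2e^{-h}$ and $\bbP(\xi=1)\leq2\delta$. The variable $\zeta_i=\sum_{f\in\Phi}(L+|s_i(f)|)1_{\{f_i>x_0\}}$ is compound Poisson with rate $eh$. By (i), $\bbE e^{\zeta_i/L}\leq e^{24eh}\leq e^{66h}$. Since $\sum_{B\in\Theta}a_{iB}(X)\leq\bbE[\zeta_i\mid X,\Theta]$, the inequalities of Jensen and Markov show that this sum exceeds $\Lambda$ with probability at most $e^{-4h}$.
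\end{proof}

\begin{lemma}\label{lem:mod}
Let $(y,\tau)$ be typical and $D\subset K$. Let $y'\in(I')^K$ satisfy $y_j\leq y_j'\leq y_j+\kappa$ for $j\notin D$. Then
\[
p(y,\tau)\leq\exp\{C(|D|+1)mL^2h^3\}\,p(y',\tau^D).
\]
\end{lemma}

\begin{proof}
First, $V(y')\leq V(y)+h|D|$. Next fix $B\in\tau$, draw $f$ from $\mu_{y,B}$, and define $f'$ as follows.
\begin{itemize}
\item For $j\in B\setminus D$, let $f_j'=y_j'$.
\item For $j\in B\cap D$, let the $f_j'$ be independent and uniform on $(x_0,x_0+1)$.
\item For $j\in D\setminus B$ with $f_j>x_0$, let $f_j'=x_0+(f_j-x_0)/(2h)$.
\end{itemize}
The other coordinates are unchanged. Then $f'<y'$ outside $B\setminus D$. With $n(f)=\#\{j\in D:f_j>x_0\}$, a change of variables in \eqref{eq:w} gives
\[
w_{B\setminus D}(y')\geq w_B(y)\,\bbE\big[(2h)^{-n(f)}\lambda(f')/\lambda(f)\big].
\]
If $B\subset D$, the right side is at most $\mu(f_j>x_0)=eh$ for any $j\in B$, and we read $w_\emptyset$ as $eh$. The coordinates counted by $n(f)$ move by at most $2h$, and those in $B\setminus D$ by at most $\kappa$. So \eqref{eq:sub} and Jensen's inequality give
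\[
\log\frac{w_B(y)}{w_{B\setminus D}(y')}\leq4Lh^2\sum_{j\in D}a_{jB}(y)+\sum_{j\in B}\big(\kappa a_{jB}(y)+L^2\kappa^2\big).
\]
The sum of these bounds over $B\in\tau$ is at most $4Lh^2\Lambda|D|+1$.

It remains to bound the weights of the new singletons. We have
\[
w_{\{j\}}(y')\geq e^{-h-1}\,\bbP_j(f_l<-2h\mbox{ for all }l\neq j).
\]
Let $J(f)=\{l\neq j:f_l\geq-2h\}$. Since $\bbE_j\sum_{l\notin U(f)}e^{f_l}\leq\delta$, we have $\bbP_j(|J(f)|>m)\leq e^{2h}\delta$. Also $\bbP_j(f_l>h)\leq e^{-h}$ and $\bbP_j(|s_l|>Lh)\leq9e^{-h}$. Hence, for some set $J$ with $|J|\leq m$, the event
\[
\{J(f)=J,\ \ f_l\leq h\mbox{ and }|s_l|\leq Lh\mbox{ for all }l\}
\]
has $\bbP_j$-probability at least $(k+1)^{-m}/2$. Translate this event by $-4h$ in the coordinates of $J$. The density of $\bbP_j$ is $\lambda$ restricted to $f_j=0$, so by \eqref{eq:sub} the probability decreases by a factor at most $e^{12mL^2h^2}$. Therefore $w_{\{j\}}(y')\geq e^{-CmL^2h^2}$. Multiplying the estimates proves the lemma.
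\end{proof}

\subsubsection*{A slowly varying function and its tables}

Let $A_y=\{\tau:\nu_yP_y^T(\tau)>\pi_y(\tau)\}$ and $G_y=P_y^T1_{A_y}$. Then $0\leq G_y\leq1$ and
\begin{equation}\label{eq:test}
\|\nu_yP_y^T-\pi_y\|=(\nu_y-\pi_y)G_y .
\end{equation}
Each $P_{y,j}$ is an orthogonal projection in $L^2(\pi_y)$, so the spectrum of $P_y$ lies in $[0,1]$. Since $x^{2T}(1-x)\leq1/T$ on this interval,
\begin{equation}\label{eq:slow}
\sum_j\pi_y\big[(G_y-P_{y,j}G_y)^2\big]=k\,\pi_y\big[G_y(1-P_y)G_y\big]\leq k/T .
\end{equation}

Let $\omega=(o,\upsilon)$ be uniform on $[0,\kappa)^K\times[0,1]$ and independent of $\Phi$. Write $\hat y$ for $y$ rounded upwards to the grid $o+\kappa\mathbb Z^K$. Let $J_D$ be the finite set $\prod_{j\in D}(I'\cap(o_j+\kappa\mathbb Z))$. We define a bit and, for $D\subset K$, a {\it table} of bits:
\[
\beta(y,\tau)=1_{\{G_y(\tau)>\upsilon\}},\qquad Z_D(z)=\beta\big((z,\hat X_{D^c}),\Theta^D\big),\quad z\in J_D .
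\]
Given $\omega$, the table $Z_D$ depends only on $X_{D^c}$ and on the restriction of $\Theta$ to $D^c$. Set
\[
n_*=\lceil11m\Lambda h\rceil+1,\qquad r_*=mn_*\leq Cm^2Lh^2 .
\]
Let $\cR$ be the event that $(X,\Theta)$ is typical and that $Z_D(z)=Z_{D\cup\{j\}}(z,\hat X_j)$ whenever $|D|<r_*$, $j\notin D$ and $z\in J_D$. By induction, on $\cR$,
\begin{equation}\label{eq:section}
Z_D(z)=Z_{D'}(z,\hat X_{D'\setminus D})\qquad\mbox{for }D\subset D',\ |D'|\leq r_*,\ z\in J_D.
\end{equation}

\begin{lemma}\label{lem:rob}
The probability of $\cR^c$ is negligible.
\end{lemma}

\begin{proof}
Put
\[
\Psi_j(y)=\sum_\tau\min\big(p(y,\tau),p(y,\tau^{\{j\}})\big)\,\big|G_y(\tau)-G_y(\tau^{\{j\}})\big| .
\]
The function $P_{y,j}G_y$ has the same value at $\tau$ and $\tau^{\{j\}}$, and the map $\tau\mapsto\tau^{\{j\}}$ is at most $k$-to-one. So \eqref{eq:slow} gives $\Psi_j(y)\leq(k+1)\sqrt{k/T}\,p(y)$.

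Fix $D$ with $|D|<r_*$ and $j\notin D$, and write $y'=(z,\hat y_{D^c})$. Averaging first over $\upsilon$, the probability that $(X,\Theta)$ is typical and that the required equality fails for some $z$ is at most
\[
\bbE\sum_{z\in J_D}\int\sum_{\tau:\,(y,\tau)\ \mathrm{typical}}p(y,\tau)\,\big|G_{y'}(\tau^D)-G_{y'}(\tau^{D\cup\{j\}})\big|\,dy,
\]
where the expectation is over $o$. Apply Lemma~\ref{lem:mod} to both $D$ and $D\cup\{j\}$, and put $R=\exp(Cr_*mL^2h^3)$. As $\tau\mapsto\tau^D$ is at most $k^{r_*}$-to-one, the last display is at most
\[
Rk^{r_*}\,\bbE\sum_{z\in J_D}\int_{I^K}\Psi_j(z,\hat y_{D^c})\,dy\ \leq\ R\,(2hk/\kappa)^{r_*}\int_{\bbR^K}\Psi_j .
\]
Here we used that $o$ is uniform: rounding is a random translation in the coordinates outside $D$, and each coordinate in $D$ contributes a factor at most $|I|/\kappa$. There are at most $(k+1)^{r_*+1}$ pairs $(D,j)$. The total is at most $\exp(Cm^3L^3h^5)/\sqrt T\leq e^{-h}$, and Lemma~\ref{lem:typ}(iii) concludes the proof.
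\end{proof}

\subsubsection*{An entropy identity}

Let $\cF_*=\sigma(X,\omega)$. For $n\geq0$ and $U\in\cU$, put $Z_{n,U}=(Z_{D\cup U})_{|D|\leq nm}$ and
\[
\cF_n=\cF_*\vee\sigma(Z_D:|D|\leq nm),\qquad \cF_{n,U}=\cF_*\vee\sigma(Z_{n,U})\subset\cF_{n+1}.
\]
For a $\sigma$-field $\cG$ between $\cF_*$ and $\cF_*\vee\sigma(\Theta)$, define
\[
\rho_B^\cG=\bbP(B\in\Theta\mid\cG),\qquad \rho_B=\rho_B^{\cF_*},\qquad H_B(\cG)=\bbE\big[\rho_B^\cG\log(\rho_B^\cG/\rho_B)\mid\cF_*\big].
\]
By Jensen's inequality, $H_B(\cG)$ increases with $\cG$ and lies between $0$ and $\rho_B\log(1/\rho_B)$. Let $B_i$ be the block of $\Theta$ that contains $i$. Its entropy is at most $k$, so the increasing sequence
\[
M_n=\sum_B\bbE H_B(\cF_n)
\]
is bounded by $k^2$. We also set
\[
q_{BU}=\mu_{X,B}(U(f)=U),\qquad g_{iU}=1_{\{U(\phi_i)=U\}},\qquad \xi_i=\max_{j\notin U(\phi_i)}e^{\phi_i(j)-X_j}\leq\xi .
\]
Let $\mu_U$ be the restriction of $\mu$ to the functions of type $U$. Let $Q_y^{n,U}$ be the law of $Z_{n,U}$ when $\omega$ is fixed, $X=y$, and $\Theta$ has law $\pi_y$. We measure the effect of an additional atom by
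\[
\Gamma_{n,U}=\int\bbE\Big[1_{\{f<X\text{ on }U^c\}}\KL\big(Q_X^{n,U}\,\big\|\,Q_{X\vee f}^{n,U}\big)\Big]\mu_U(df),\qquad\Gamma_n=\sum_{U\in\cU}\Gamma_{n,U}.
\]

\begin{lemma}\label{lem:id}
We have
\begin{align}
\Gamma_{n,U}&\geq\sum_{B\subset U}\bbE\big[q_{BU}H_B(\cF_{n,U})\big],\label{eq:low}\\
\Gamma_{n,U}&=-\sum_{i\in K}\bbE\Big[g_{iU}(1-\xi_i)\big(\bbE[\sigma_i\mid\cF_{n,U}]-\bbE[\sigma_i\mid\cF_*]\big)\Big].\label{eq:id}
\end{align}
\end{lemma}

\begin{proof}
Fix $\omega$ and write $Z$ and $Q_y$ without indices. The main observation is that adding to $\Phi$ an atom $f$ with $f<X$ on $U^c$ does not change $Z$.

Let $B_f=\{i:f_i>X_i\}$, and consider the finite measure $\mu_U\otimes\bbP$ restricted to $\{\emptyset\neq B_f\subset U\}$. Under this measure, the law of $Z$ given $(f,X)$ is $Q_X$. By the Mecke formula \eqref{eq:mecke}, the integral of a test function $\psi(X\vee f,B_f,Z)$ equals
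\[
\bbE\sum_{B\in\Theta,\ B\subset U}q_{BU}\,\psi(X,B,Z).
\]
So the law of $Z$ given $(X\vee f,B_f)=(y,B)$ is the law $Q_y^B$ of $Z$ under $\pi_y(\,\cdot\mid B\in\tau)$. In other words, $Q_y^B$ is the conditional mean of $Q_X$. Convexity of relative entropy gives
\[
\Gamma_{n,U}\geq\sum_{B\subset U}\bbE\big[q_{BU}\rho_B\KL(Q_X^B\|Q_X)\big].
\]
By Bayes' formula, $\rho_B\KL(Q_X^B\|Q_X)=H_B(\cF_{n,U})$. This proves \eqref{eq:low}.

Put $\ell(y)=\log Q_y(Z)$ for $y$ equal to $X$ on $U^c$. The set of partitions that produce the value $Z$ does not depend on $y_U$. Thus $\ell$ is finite and locally Lipschitz in $y_U$, and
\begin{equation}\label{eq:dl}
\partial_i\ell(X)=\bbE[\sigma_i\mid\cF_{n,U}]-\bbE[\sigma_i\mid\cF_*],\qquad i\in U.
\end{equation}
For $f<X$ on $U^c$, the relative entropy $\KL(Q_X\|Q_{X\vee f})$ is the conditional mean, given $X$, of
\[
\ell(X)-\ell(X\vee f)=-\int_0^\infty\sum_{i\in B_{f-r}}\partial_i\ell\big(X\vee(f-r)\big)\,dr .
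\]
Integrate against $\mu_U(df)$ and substitute $g=f-r$. By max-stability, $\mu_U(df)$ becomes $e^{-r}\mu_U(dg)$. The constraint on $U^c$ becomes $r<\min_{j\notin U}(X_j-g_j)$. Integrating in $r$, we get
\[
\Gamma_{n,U}=-\int\bbE\Big[\big(1-\max_{j\notin U}e^{g_j-X_j}\big)^+\sum_{i\in B_g}\partial_i\ell(X\vee g)\Big]\mu_U(dg).
\]
The Mecke formula and \eqref{eq:dl} turn this into \eqref{eq:id}. The terms with $i\notin U$ vanish there, since $g_{iU}=1$ then forces $\xi_i=1$. The same change of variables, applied to nonnegative integrands, justifies the computation. It shows that the points where some $w_B$ is not differentiable do not contribute, and that the integral of the absolute values is at most $2\sum_i\bbE|\sigma_i|$.
\end{proof}

\subsubsection*{Hole filling}

If $\cF_{n,U}$ did not depend on $U$, the right sides of \eqref{eq:id} would add up to a negligible quantity, because $\sum_Ug_{iU}=1$. The next lemma bounds the actual sum by the information gained between $\cF_n$ and $\cF_{n+1}$.

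\begin{lemma}\label{lem:hole}
Uniformly in $0\leq n<n_*$,
\[
M_n-\negl\ \leq\ \Gamma_n\ \leq\ 10m\Lambda\,(M_{n+1}-M_n)+\negl .
\]
Consequently $\Gamma_0$ is negligible.
\end{lemma}

\begin{proof}
Write $\cG=\cF_n$, $\cG'=\cF_{n+1}$ and $\cG_U=\cG\vee\cF_{n,U}$, so that $\cG\subset\cG_U\subset\cG'$. Put $\Delta=M_{n+1}-M_n$.

{\it Step 1: the lower bound.} By \eqref{eq:section}, the tables that generate $\cG$ coincide on $\cR$ with $\cF_{n,U}$-measurable variables. By Lemmas~\ref{lem:rob} and~\ref{lem:ent}(ii), the conditional mutual information satisfies
\begin{equation}\label{eq:mi}
\mathrm I(\Theta;\cG_U\mid\cF_{n,U})=\negl .
\end{equation}
Since $\sum_{B\ni i}\bbE[H_B(\cG_U)-H_B(\cF_{n,U})]=\mathrm I(B_i;\cG_U\mid\cF_{n,U})$, we may replace $\cF_{n,U}$ by $\cG_U$ in \eqref{eq:low} at a negligible cost. The blocks missing from \eqref{eq:low} are controlled by
\[
\Xi=\sum_U\sum_{B\not\subset U}\bbE\big[q_{BU}\rho_B\log(1/\rho_B)\big]\leq\sum_i\bbE\big[1_{\{\xi=1\}}\log(1/\rho_{B_i})\big].
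\]
This is negligible by the Cauchy--Schwarz inequality, because $\bbP(\rho_{B_i}<2^{-k}e^{-x})\leq e^{-x}$. As $\sum_Uq_{BU}=1$ and $H_B(\cG)\leq H_B(\cG_U)$, we obtain $M_n\leq\Gamma_n+\negl$.

{\it Step 2: cancellation.} Put $c_{iB}=\partial_i\log w_B(X)$ if $|B|\leq m$ and $|\partial_j\log w_B(X)|\leq\Lambda$ for all $j\in B$. Put $c_{iB}=0$ otherwise. By Lemma~\ref{lem:typ}(ii),
\begin{equation}\label{eq:col}
\sum_{i\in K}|c_{iB}|\leq2m\Lambda .
\end{equation}
Let $\bar\sigma_i=\sum_{B\in\Theta}c_{iB}$ and $S_i=\sum_{B\in\Theta}|c_{iB}|$. Both are bounded by $2km\Lambda$. When $(X,\Theta)$ is typical, $\bar\sigma_i=\sigma_i$ and $S_i\leq\Lambda$.

We make three changes in \eqref{eq:id}, each at a negligible cost. We replace $\sigma_i$ by $\bar\sigma_i$ and then drop $\xi_i$, using Lemma~\ref{lem:typ}. We then replace $\cF_{n,U}$ by $\cG_U$, using \eqref{eq:mi} and Pinsker's inequality. Thus
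\[
\Gamma_n=-\sum_{i,U}\bbE\Big[g_{iU}\big(\bbE[\bar\sigma_i\mid\cG_U]-\bbE[\bar\sigma_i\mid\cF_*]\big)\Big]+\negl .
\]
Since $\sum_Ug_{iU}=1$, the sum is unchanged if $\cF_*$ is replaced by $\cG$. Define
\[
u_i=\bbE[\bar\sigma_i\mid\cG']-\bbE[\bar\sigma_i\mid\cG],\qquad v_i=\sum_U\big(\bbE[g_{iU}\mid\cG_U]-\bbE[g_{iU}\mid\cG]\big).
\]
The operator $\bbE[\,\cdot\mid\cG_U]-\bbE[\,\cdot\mid\cG]$ is an orthogonal projection which has the same value at $\bar\sigma_i$ and at $u_i$. Hence
\begin{equation}\label{eq:uv}
\Gamma_n=-\sum_i\bbE[u_iv_i]+\negl .
\end{equation}

{\it Step 3: the factors $u_i$.} Let $t(a,b)=(a-b)^2/(a+b)$, with $t(0,0)=0$, and $t_B=t(\rho_B^{\cG'},\rho_B^\cG)$. Then $\sum_Bt_B\leq2k$, and $\sum_B\bbE t_B\leq2\Delta$ by Lemma~\ref{lem:ent}(i). Put
\[
\bar S_i=\sum_B|c_{iB}|(\rho_B^{\cG'}+\rho_B^\cG)=\bbE[S_i\mid\cG']+\bbE[S_i\mid\cG].
\]
The mean of $(\bar S_i-2\Lambda)^+$ is negligible. From $u_i=\sum_Bc_{iB}(\rho_B^{\cG'}-\rho_B^\cG)$ we get $|u_i|\leq\bar S_i$ and, by Cauchy--Schwarz, $u_i^2\leq\bar S_i\sum_B|c_{iB}|t_B$. With \eqref{eq:col}, this gives
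\begin{equation}\label{eq:u}
\sum_i\bbE u_i^2\leq8m\Lambda^2\Delta+\negl .
\end{equation}

{\it Step 4: the factors $v_i$.} Let $d_i=\sum_Ut(\bbE[g_{iU}\mid\cG_U],\bbE[g_{iU}\mid\cG])\leq N$. The sum over $U$ of the two arguments of $t$ is $2+v_i$. So Cauchy--Schwarz gives $v_i^2\leq d_i(2+v_i)$, whence $|v_i|\leq\sqrt{2d_i}+d_i$. By Theorem~\ref{theo:DEM}, $\bbE[g_{iU}\mid\cG]=\sum_{B\ni i}q_{BU}\rho_B^\cG$, and likewise for $\cG_U$. The function $t$ is convex and homogeneous, hence subadditive. Therefore, by Lemma~\ref{lem:ent}(i),
\[
\bbE d_i\leq2\sum_U\sum_{B\ni i}\bbE\big[q_{BU}(H_B(\cG_U)-H_B(\cG))\big]\leq2\sum_{B\ni i}\bbE\big[H_B(\cG')-H_B(\cG)\big].
\]
Blocks with more than $m$ sites are contained in no $U\in\cU$, so
\begin{equation}\label{eq:d}
\sum_i\bbE d_i\leq2m\Delta+2k\,\Xi .
\end{equation}

{\it Step 5: conclusion.} We have
\[
|u_iv_i|\leq\frac{u_i^2}{2\Lambda}+\Lambda d_i+\bar S_id_i\leq\frac{u_i^2}{2\Lambda}+3\Lambda d_i+N(\bar S_i-2\Lambda)^+ .
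\]
Together with \eqref{eq:uv}, \eqref{eq:u} and \eqref{eq:d}, this proves $\Gamma_n\leq10m\Lambda\Delta+\negl$.

Combining the two bounds, there is a negligible $\gamma\geq0$ such that
\[
M_n-\gamma\leq\frac{10m\Lambda}{1+10m\Lambda}\,(M_{n+1}-\gamma),\qquad n<n_* .
\]
By the choice of $n_*$ and the bound $M_{n_*}\leq k^2$, we get $M_1\leq\gamma+k^2e^{-h}$. Finally, $\Gamma_0\leq10m\Lambda M_1+\negl$ is negligible.
\end{proof}

\subsubsection*{End of the proof}

We first remove the rounding. Since $|\partial_iV(y)|\leq e^{-y_i}$, for $z\in[0,\kappa)^K$ we have
\[
\int\sum_\tau|p(y+z,\tau)-p(y,\tau)|\,dy\leq\kappa\sum_i(1+\bbE|\sigma_i|)=\negl .
\]
The same holds for the first $k-1$ coordinates. The vector $\hat X-X$ is uniform on $[0,\kappa)^K$ and independent of $X$. So the distance between the laws of $X$ and $\hat X$ is negligible, and so are $\bbE\|\pi_{\hat X}-\pi_X\|$ and $\bbE\|\nu_{\hat X}-\nu_X\|$.

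Obtain $X'$ from $X$ by redrawing the last coordinate from its conditional law given the others, independently of everything else. The pair $(X,X')$ is exchangeable, and the law of $\Theta^{\{k\}}$ given $X'$ is $\nu_{X'}$. By \eqref{eq:test},
\begin{align*}
\bbE\|\nu_XP_X^T-\pi_X\|&=\bbE\big[(\nu_X-\pi_X)G_{\hat X}\big]+\negl\\
&=\bbE\beta(\hat X',\Theta^{\{k\}})-\bbE\beta(\hat X,\Theta)+\negl .
\end{align*}
Let $U\in\cU$ contain $k$, and write $Q_y^U=Q_y^{0,U}$. On $\cR\cap\{X_k'\in I\}$, the two bits above equal $Z_U(\hat X'_U)$ and $Z_U(\hat X_U)$, by \eqref{eq:section}. Extend tables by $0$ outside $J_U$. Given $(X,X',\omega)$, the table $Z_U$ has law $Q_X^U$. Exchanging $X$ and $X'$ in the first term, we find
\begin{equation}\label{eq:last}
\bbE\|\nu_XP_X^T-\pi_X\|\leq\bbE\|Q_X^U-Q_{X'}^U\|+\negl .
\end{equation}

Now let $x_1>0$. Draw an independent $f$ from the probability measure $e^{x_1}\mu(\,\cdot\cap\{f_k>x_1\})$ and take $U=U(f)$. Consider the event that $X_k\vee X_k'\leq x_1$ and $f<X$ on $U^c$. Its complement has probability at most
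\[
2e^{-x_1}+e^{x_1}\sum_j\bbP_j(j\notin U(f))\,\bbE e^{-X_j}\leq2e^{-x_1}+e^{x_1}\delta .
\]
On this event we have $k\in U$ and $X\vee f=X'\vee f$. Compare $Q_X^U$ and $Q_{X'}^U$ with $Q_{X\vee f}^U$ and apply Pinsker's inequality. Averaging \eqref{eq:last} over $f$ gives
\[
\bbE\|\nu_XP_X^T-\pi_X\|\leq2e^{-x_1}+e^{x_1}\delta+\sqrt{2e^{x_1}\Gamma_0}+\negl .
\]
By Lemma~\ref{lem:hole}, the right side is negligible when $x_1=ch$ with $c$ small enough. This proves Proposition~\ref{prop:step}.\qed

\subsection{Proof of Theorems~\ref{theo:main} and~\ref{theo:lik}}

\paragraph{Proof of Theorem~\ref{theo:main}.}
Take $h=\max(C_0,1/c_0)\,h_0$. If $C$ is large enough, Proposition~\ref{prop:step} applies to $(X_1,\ldots,X_j)$ for each $2\leq j\leq k$. Markov kernels contract total variation, so the errors of the successive stages add. The total is at most $ke^{-c_0h}\leq\varepsilon$.\qed

\paragraph{Proof of Theorem~\ref{theo:lik}.}
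We use a superscript $j$ for the objects attached to $(X_1,\ldots,X_j)$. The density $p^1$ is explicit. For $j\geq2$,
\[
\frac{p^j(y)}{p^{j-1}(y)}=\sum_\tau\pi_y^{j-1}(\tau)F_j(y,\tau),\qquad F_j(y,\tau)=\sum_{\tau'}\frac{p^j(y,\tau')}{p^{j-1}(y,\tau)},
\]
where $\tau'$ runs over the at most $j$ extensions of $\tau$. Homogeneity gives $V=\sum_iw_{\{i\}}$, so $F_j$ is computed from $O(k^2)$ weights.

The function $F_j$ is the density of $X_j$ given the earlier coordinates and their hitting scenario. Conditionally, $X_j$ is a maximum of independent variables, so its density is at most the sum of theirs. The variable coming from a block $B$ has density $w^j_{B\cup\{j\}}/w^{j-1}_B$ on $\bbR$. This is $L$-regular in $y_j$, hence at most $L$ by Lemma~\ref{lem:reg}. The maximum of the remaining atoms has density at most $e^{-y_j}$. Thus $F_j\leq kL+e^{-y_j}$.

Let $x=\log(8k/\varepsilon)$ and $a=\varepsilon/(8kx)$. We have $\bbP(|X_j|>x)\leq2e^{-x}$ and
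\[
\bbP\big(|X_j|\leq x,\ p^j(X)/p^{j-1}(X)<a\big)\leq2xa .
\]
Outside a set of data of probability $\varepsilon/2$, every $F_j$ is therefore at most $M=(kL+e^x)/a$ times its mean under $\pi_X^{j-1}$.

Put $\varepsilon'=\varepsilon^2/(8kM)$. For $C$ large, Theorem~\ref{theo:main} applies with precision $\varepsilon'$. Estimate each ratio $p^j/p^{j-1}$ by averaging $F_j$ over the states reached at stage $j-1$ in $\lceil\varepsilon'^{-2}\rceil$ independent runs. On the good set of data, each estimate has mean relative error at most $2M\varepsilon'$. By Markov's inequality, the sum of these errors exceeds $\varepsilon/2$ with probability at most $\varepsilon/2$. The product $\hat p$ of $p^1$ and the estimates has the required property.\qed

\subsection{Proof of Theorem~\ref{theo:hard}}

The construction hides each bit in the parity of a number of anonymous marks. This idea comes from the secure summation protocol of Ishai, Kushilevitz, Ostrovsky and Sahai \cite{IKOS06}.

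{\it The model.} Let $l=\lceil\log n\rceil^2$, $G=l^5$ and $\theta=10l/G$. Give each equation and each unknown a group of $G$ sites. The set $O$ is the union of the groups of the equations. Each equation and each unknown also has a {\it source}, connected to its own group. The source of an unknown is in addition connected to the groups of the equations in which it occurs.

Each source emits a Poisson number of atoms with mean $l$, and each atom carries an independent bit. The bit is fair for the source of an unknown. It is Bernoulli$(\gamma)$ for the source of an equation, where $(1-2\gamma)^{l/2}=0.98$. In each connected group, independently, the atom marks each site with probability $\theta$, conditionally on the number of marks having the parity of its bit. Let $\varrho_i=O(l^{-3})$ be the mean number of marks at site $i$. Split $e^{-x}=g_i^+(x)+g_i^-(x)$, where
\[
g_i^\pm(x)=\frac{e^{-x}}{1+e^{\mp G(x-a_i)}}
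\]
and $a_i$ is chosen so that $\int g_i^+=\varrho_i$. An atom takes independent values with densities $g_i^+/\varrho_i$ at the sites it marks, and the value $-\infty$ elsewhere. Atoms with no mark are discarded. Finally, at each site $i$ we add single-site atoms with intensity $g_i^-$.

The margins are standard Gumbel. On each face the density is a sum of products of $G$-regular functions. So the first claim holds with $L=G$ and $m\leq G(1+\log n)$.

The {\it reading} of a group is the parity of the number of its sites with $X_i>a_i$. Since $e^{-a_i}\leq2\varrho_i$, the mass of $g_i^+$ below $a_i$ and that of $g_i^-$ above $a_i$ are $O(\varrho_i/G)$. The expected number of sites of a group with several marks is $O(Gl^{-6})=o(1)$. So, with probability $1-o(1)$, the reading of a given group is the sum modulo $2$ of the bits of the atoms connected to it.

{\it A group reveals only this sum.} With probability $1-o(1)$, every source emits between $l/2$ and $2l$ atoms. Condition on these numbers and on the bits. Consider a group connected to $J\leq8l$ atoms, with bits $\epsilon_1,\ldots,\epsilon_J$. With $u(z)=1-\theta+\theta z$, the numbers of marks at its sites have generating function
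\[
\prod_{j=1}^J\frac{\prod_iu(z_i)+(-1)^{\epsilon_j}\prod_iu(-z_i)}{1+(-1)^{\epsilon_j}(1-2\theta)^G}.
\]
Expand the numerator. The absolute values of the coefficients of $u(z)u(-z)$ add up to $1-2\theta(1-\theta)\leq e^{-\theta}$. So the mixed terms have total mass at most $2^Je^{-\theta G}\leq e^{-2l}$ in absolute value. The two remaining terms give twice the law of independent Binomial$(J,\theta)$ variables, restricted to the event that their total has the parity of $\sum_j\epsilon_j$. Up to $O(e^{-2l})$ in total variation, the values of $X$ on the group can thus be generated from $J$ and $\sum_j\epsilon_j$ modulo $2$ alone. The groups are conditionally independent, and the sum of these errors is $o(1)$.

{\it The reduction.} Given the numbers of atoms, the sums of bits at the sources of the unknowns are independent and fair. At the source of an equation the sum is Bernoulli with a known parameter $p\in[0.01,0.04]$. Given $b$, draw the numbers of atoms and flip each entry of $b$ with probability $(p-0.01)/0.98<0.04$. Generate the observed groups from these parities as above. The resulting vector is within $o(1)$ of $X_O$ in total variation. With probability $1-o(1)$, its readings agree with $b$ on at least $95\%$ of the equations.

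Under the law of $X$, with probability $1-o(1)$, at least $95\%$ of the equations have a reading equal to the sum of the readings of their three unknowns. Call the algorithm on the generated data, and let $x'$ be the vector of readings of the unknowns in its output. The same property then holds with probability at least $3/4-o(1)$. On both events, $x'$ satisfies $90\%$ of the equations.\qed

\subsection{Proof of Proposition~\ref{prop:BR}}

Here the constants depend on $d,\alpha,\varrho$. We use a standard argument from the theory of local nondeterminism \cite{P78}. If $\sum_ja_j=0$, then
\[
v(a):=\Var\sum_ja_jW(t_j)=c\int_{\bbR^d}\Big|\sum_ja_je^{\mathrm i\langle t_j,x\rangle}\Big|^2|x|^{-d-\alpha}dx .
\]
Take a smooth function $\psi$ supported in the ball of radius $1/2$, with $\psi(0)=1$, and let $F=\sum_ja_j\psi(\cdot-t_j)$. The terms have disjoint supports, so the Sobolev norm of $F$ of order $d+1\geq(d+\alpha)/2$ is at most $C|a|$. Fourier inversion and Cauchy--Schwarz give
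\[
|a|^2=\sum_ja_jF(t_j)\leq C\,v(a)^{1/2}|a| .
\]
Thus $v(a)\geq|a|^2/L^2$ for a constant $L\geq1$.

The measure $\mu$ lives on $\bbR^K$, and $\lambda(f)$ is $e^{-f_1}$ times a Gaussian density in $(f_j-f_1)_{j\geq2}$ with the covariance of $(W(t_j)-W(t_1))_{j\geq2}$. The quadratic form $-\nabla^2\log\lambda$ is therefore
\[
z\mapsto\sup_{\sum a_j=0}\{2\langle a,z\rangle-v(a)\}\leq L^2|z|^2 ,
\]
which proves ({\bf R}).

Next, $\chi_{ij}\leq\bbE\sqrt{Y_iY_j}=\exp\{-(|t_i-t_j|/\varrho)^\alpha/8\}$. Let $U_j$ consist of the sites with $(|t_i-t_j|/\varrho)^\alpha\leq8\log(k^2/\delta)$. By \eqref{eq:chi}, ({\bf C}) holds with $N=k$ and $m\leq C(\log(k^2/\delta))^{d/\alpha}$. It remains to take the value of $\delta$ required in \eqref{eq:hyp}.\qed

\appendix
\section{Auxiliary results}
\subsection{The Mecke formula}

For measurable $F\geq0$ (see \cite{LP17}, Theorem 4.1),
\begin{equation}\label{eq:mecke}
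\bbE\sum_{f\in\Phi}F(f,\Phi)=\int\bbE F(f,\Phi+\delta_f)\,\mu(df).
\end{equation}

\subsection{Regular functions}

\begin{lemma}\label{lem:reg}
A sum or integral of $L$-regular functions is $L$-regular if it is finite almost everywhere. An $L$-regular function on $\bbR$ with integral at most $1$ is bounded by $L$. Under {\rm({\bf R})}, every $w_B$ is $L$-regular, and $w_B\not\equiv0$ if and only if $B$ is contained in some $S$ with $\lambda_S\not\equiv0$. Assumptions {\rm({\bf R})} and {\rm({\bf C})} pass to subvectors.
\end{lemma}

\begin{proof}
By H\"older's inequality, integrals of log-convex functions are log-convex. A convex function that is finite almost everywhere is finite everywhere. This proves the first claim. For the second, integrate $g(x+z)+g(x-z)\geq2g(x)e^{-L^2z^2/2}$ in $z$. Formula \eqref{eq:w} expresses $w_B$ as an integral of translates of the $\lambda_S$, and the densities of a subvector are integrals of sections of the $\lambda_S$. These are finite almost everywhere because $\mu(f_i>x)<\infty$. For ({\bf C}), intersect the sets of $\cU$ with the set of retained sites.
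\end{proof}

\subsection{Two entropy inequalities}

\begin{lemma}\label{lem:ent}
\begin{enumerate}
\item[{\rm(i)}] If $\cF_*\subset\cG\subset\cG'$, then $\bbE[t(\rho_B^{\cG'},\rho_B^\cG)\mid\cF_*]\leq2\,(H_B(\cG')-H_B(\cG))$.
\item[{\rm(ii)}] If $\tilde Z$ is $\cF$-measurable and $\bbP(Z\neq\tilde Z)=\gamma$, then $\mathrm I(\Theta;Z\mid\cF)\leq2\sqrt\gamma+\gamma k\log k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $t(a,b)\leq2(\sqrt a-\sqrt b)^2\leq2(a\log(a/b)-a+b)$. For $a=\rho_B^{\cG'}$ and $b=\rho_B^\cG$, the conditional mean of the last bracket is $H_B(\cG')-H_B(\cG)$. This gives (i). For (ii), reveal first the indicator of $\{Z\neq\tilde Z\}$, whose entropy is at most $2\sqrt\gamma$. If it is zero, $Z$ brings no further information. Otherwise $Z$ brings at most the entropy of $\Theta$, which is at most $k\log k$.
\end{proof}

\end{document}
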